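# Short proofs for quadrant walks with large steps: the orbit, decoupling, and the algebraicity of $\mathcal G_\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet and Hardouin endowed the orbit of a quadrant walk with a transitive Galois action. They used it to construct invariants and decouplings, and proved that a model $\mathcal G_\lambda$ with a large step is algebraic. We give short, self-contained proofs of these results. In the decoupling theorem, two averaging operators replace graph homology. In the algebraicity proof, the discriminant of one cubic replaces the Bousquet-Mélou–Jehanne theorem, and the orbit is not needed. Every computation can be checked by hand.

## 1. Statement and previous work

### Definitions

Let $S\in\mathbb C[X^{\pm1},Y^{\pm1}]$ be a step polynomial that depends on both variables. For indeterminates $x,y$, put
$$s=S(x,y),\qquad k=\mathbb C(s),\qquad F=\mathbb C(x,y),$$
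and let $\mathbb K$ be an algebraic closure of $F$.

Let $\Omega$ be the set of $(u,v)\in\mathbb K^2$ with $S(u,v)=s$. A *column* is the set of points of $\Omega$ with a given first coordinate, and a *row* is the set with a given second coordinate. Two points are adjacent if they share a row or a column. The *orbit* $\mathcal O$, introduced in [BBM], is the connected component of $o=(x,y)$.

Let $L$ be the field generated over $k$ by the coordinates of the points of $\mathcal O$, and put
$$G_x=\operatorname{Aut}(L/k(x)),\quad G_y=\operatorname{Aut}(L/k(y)),\quad G_{xy}=G_x\cap G_y,\quad G=\langle G_x,G_y\rangle .$$

A *Galois invariant* is an element of $k(x)\cap k(y)$. It is *constant* if it lies in $k$. An element $h\in F$ *decouples* if $h\in k(x)+k(y)$. In [BH1] these notions are applied to a fraction $H(X,Y,t)$ through its value $h=H(x,y,1/s)$.

A *chain* is a formal linear combination $\xi=\sum\xi_p\,p$ of points of $\mathcal O$. For $h\in F$ we write $h_\xi=\sum\xi_p\,h(p)$.

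The model $\mathcal G_\lambda$, for $\lambda\in\mathbb C$, has the steps $(-1,-1),(0,1),(1,-1),(2,1)$ with weight $1$ and the step $(1,0)$ with weight $\lambda$. The series $Q(x,y)\in\mathbb C[x,y][[t]]$ counts its walks in $\mathbb N^2$ that start at the origin, by endpoint and length.

### The theorem

We collect the principal results of [BH1] in one statement.

**Theorem** (Bonnet–Hardouin).

**(a) Galois action.** The field $L$ is Galois over $k(x)$ and over $k(y)$. The group $G$ acts faithfully on $\mathcal O$, sending rows to rows and columns to columns. The subgroup $G_{xy}$ has finite index in $G_x$ and in $G_y$. If $\Sigma_x,\Sigma_y$ are any sets of representatives of $G_x/G_{xy}$ and $G_y/G_{xy}$, then $\langle\Sigma_x,\Sigma_y\rangle$ is transitive on $\mathcal O$.

**(b) Invariants.** The following are equivalent: $\mathcal O$ is finite; $G$ is finite; there is a nonconstant Galois invariant.

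**(c) Decoupling.** If $\mathcal O$ is finite, there are chains $\xi_x,\xi_y,\varepsilon$ with $o=\xi_x+\xi_y+\varepsilon$ such that, for every $h\in F$,
$$h_{\xi_x}\in k(x),\qquad h_{\xi_y}\in k(y),\qquad h_\varepsilon=0\iff h\text{ decouples}.$$

**(d) Algebraicity.** For every $\lambda\in\mathbb C$, the series $Q(x,y)$ of $\mathcal G_\lambda$ is algebraic over $\mathbb C(x,y,t)$.

**(e) Degree.** The series $Q(0,0)$ has degree at most $32$ over $\mathbb Q(\lambda,t)$. The degree is exactly $32$ for generic (that is, transcendental) $\lambda$.

Reversing all steps does not change $Q(0,0)$. So the cases $\lambda=0,1$ of (d) give the algebraicity of two excursion series, conjectured by Bostan, Bousquet-Mélou and Melczer [BBM].

### Known proofs

The only complete proofs I know are in the long version [BH2] of [BH1].

- Part (b) is an instance of a theorem of Fried [F]. For small steps, (b) and (c) appear in work of Bernardi, Bousquet-Mélou and Raschel [BBR].
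- Part (c) is proved in [BH2] by combining the Galois action with the homology of the orbit graph. Its efficient form assumes that the graph has a distance-transitivity property. Buchacher [Bu] gives a different decoupling algorithm, based on locating poles and bounding their orders.
- Part (d) follows Tutte's invariant method, as developed in [BBR, B2]. An invariant and a decoupling are computed from the 12-point orbit. They are combined into a further pair of invariants, whose pole conditions are checked. This gives equations with one catalytic variable, to which the general algebraicity theorem of Bousquet-Mélou and Jehanne [BJ, Theorem 3] is applied.
- Part (e) is obtained by computing the minimal polynomial.

### What is new

1. **Part (c) is reduced to the diagonalisability of a symmetric matrix.** No paths, cycles or homology appear. The proof also expresses the decoupling by traces inside $F$, for every finite orbit and with no distance-transitivity assumption.
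2. **Part (d) is proved without the orbit and without any general algebraicity theorem.** The invariant comes from one product of two quadratics. The unknown series of $t$ are then determined by a cubic discriminant whose three roots are known in advance.
3. **Part (e) is proved without elimination.** The proof of (d) yields an explicit tower of degrees $4,4,2$.

For (a) and (b), the underlying ideas are those of [BH2] and [F], and I claim only brevity. No result of [BH1], [BH2], [F] or [BJ] is used. Parts (a)–(d) need only basic algebra. The lower bound in (e) also uses one textbook fact about elliptic curves. Sections 4 and 5 are independent of Sections 2 and 3.

## 2. The action and the invariants

**Proof of (a).** Since $S$ depends on $Y$, the elements $x$ and $s$ are algebraically independent. Write $S(x,Y)=N(Y)/D(Y)$ with $N,D$ coprime in $\mathbb C(x)[Y]$. The polynomial $N-sD$ has degree one in $s$, with coprime coefficients. By Gauss's lemma it is irreducible in $k(x)[Y]$. Hence $\mathbb K$ is an algebraic closure of $k(x)$, and
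$$\text{the column of }o\text{ is }\{(x,y'):\ y'\text{ is conjugate to }y\text{ over }k(x)\}. \tag{1}$$

Every $k$-automorphism of $\mathbb K$ permutes the rows and the columns of $\Omega$, and hence its components. If it fixes $x$, it keeps $o$ in its column, so it preserves $\mathcal O$ and $L$. Thus $L/k(x)$ is Galois and $G_x$ acts on $\mathcal O$. The same holds for $y$. The resulting action of $G$ is faithful because the coordinates generate $L$.

The stabiliser of $o$ is $G_{xy}$. By (1), the set $G_xo=\Sigma_xo$ is the column of $o$, and $[G_x:G_{xy}]=[F:k(x)]<\infty$. Likewise $\Sigma_yo$ is the row of $o$, and $[G_y:G_{xy}]<\infty$.

Put $\Gamma=\langle\Sigma_x,\Sigma_y\rangle$. The set $\Gamma o$ contains all neighbours of $o$. By translation, it contains all neighbours of each of its points. So $\Gamma o=\mathcal O$. ∎

**Proof of (b).** By (a), the fixed field of $G$ is $k(x)\cap k(y)$.

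If $\mathcal O$ is finite, then $G$ is finite, since it acts faithfully.

If $G$ is finite, the coefficients of $\prod_{g\in G}(T-gx)$ are Galois invariants. They are not all in $k$, because $x$ is transcendental over $k$.

Finally, suppose that $z=\phi(x)=\chi(y)\notin k$, with $\phi,\chi\in k(T)$. Every point $(u,v)=go$ of $\mathcal O$ satisfies $\phi(u)=\chi(v)=z$. As $\phi$ and $\chi$ are nonconstant, there are finitely many such points. ∎

## 3. Decoupling by averaging

The idea is that of the least-squares fit of row and column effects in a two-way table.

**Proof of (c).** For $h\in F$ and $g\in G$ we have $h(go)=g(h)$. By transitivity, $h$ is therefore defined at every point of $\mathcal O$, and
$$g(h_\xi)=h_{g\xi}\qquad\text{for every chain }\xi. \tag{2}$$

Give $\mathbb R^{\mathcal O}$ its standard inner product. Let $A$ be the linear map that sends each point to the average of the points in its column. Define $B$ in the same way with rows. These are orthogonal projections, and they commute with $G$. Put $M=A+B$, and define a polynomial $\rho$ by
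$$1-T\rho(T)=\prod_\mu\Bigl(1-\frac T\mu\Bigr),$$
where $\mu$ runs over the distinct nonzero eigenvalues of $M$. Set
$$\xi_x=\rho(M)Ao,\qquad \xi_y=\rho(M)Bo,\qquad \varepsilon=o-M\rho(M)o .$$
These three chains sum to $o$.

The group $G_x$ fixes $Ao$ and commutes with $M$, so it fixes $\xi_x$. By (2) it fixes $h_{\xi_x}$, which therefore lies in $k(x)$. Likewise $h_{\xi_y}\in k(y)$. In particular, $h$ decouples if $h_\varepsilon=0$.

Conversely, $M$ is symmetric and hence diagonalisable, so $M\varepsilon=0$. Therefore
$$\|A\varepsilon\|^2+\|B\varepsilon\|^2=\langle M\varepsilon,\varepsilon\rangle=0 .$$
So the coefficients of $\varepsilon$ sum to zero on each column and on each row. An element of $k(x)$ takes a constant value on each column, and an element of $k(y)$ takes a constant value on each row. Hence $h_\varepsilon=0$ whenever $h$ decouples. ∎

The decoupling can be evaluated without leaving $F$. Let $\tau_x$ and $\tau_y$ be the traces from $F$ to $k(x)$ and $k(y)$, each divided by the degree of the extension.

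**Corollary.** For every finite orbit and every $h\in F$,
$$h_{\xi_x}=\tau_x\,\rho(\tau_x+\tau_y)\,h,\qquad h_{\xi_y}=\tau_y\,\rho(\tau_x+\tau_y)\,h .$$

*Proof.* By (1), $h_{Ao}=\tau_xh$. By (2) and transitivity, $h_{A\xi}=(\tau_xh)_\xi$ for every chain $\xi$. Likewise $h_{B\xi}=(\tau_yh)_\xi$. Apply these two rules repeatedly. ∎

## 4. Algebraicity of $\mathcal G_\lambda$

We prove (d). From now on $x,y,t$ are independent variables and $s=1/t$.

A nonempty walk is a shorter walk followed by a step. The step $(1,-1)$ is forbidden on the $x$-axis, and $(-1,-1)$ is forbidden on both axes. This gives
$$K\,Q(x,y)=xy-t(1+x^2)Q(x,0)-tQ(0,y)+tQ(0,0), \tag{3}$$
where
$$K=xy-t\bigl[(1+x^2)(1+xy^2)+\lambda x^2y\bigr].$$

Let $R=\mathbb C[[x,y,t]][1/t]$. We write $\equiv$ for congruence modulo $K$ in the ring $R[1/x,1/y]$. We use the following form of the invariant lemma of [BBR] and [B2].

**Lemma.** Let $\phi,\chi\in R$, with $\phi$ free of $y$ and $\chi$ free of $x$. If $\phi\equiv\chi$, then $\phi=\chi\in\mathbb C((t))$.

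*Proof.* Write $x^my^n(\phi-\chi)=KH$ with $H\in R$ and $m,n\ge0$. If $m>0$, setting $x=0$ shows that $x$ divides $H$, because $K(0,y)\neq0$. The same applies to $y$, so we may take $m=n=0$.

Suppose $H\ne0$, and let $h(x,y)t^r$ be its lowest term in $t$. Then $xy\,h$ is the coefficient of $t^r$ in $\phi-\chi$. But $\phi-\chi$ contains no monomial divisible by $xy$. So $H=0$. ∎

### Step 1. Two congruences

Put
$$a=\frac{s-\lambda x}{1+x^2},\qquad b=s-a,\qquad E=y^2-ay+\frac1x .$$
Then $K=-tx(1+x^2)E$, so $E\equiv0$. Since $a+b=s$ and $ax-b/x=-\lambda$, we have
$$E\cdot(y^2-by-x)=y^4-sy^3+\Bigl(ab+\frac1x-x\Bigr)y^2-\lambda y-1 .$$
Dividing by $y^2$ gives $I(x)\equiv J(y)$, where
$$I(x)=ab+\frac1x-x,\qquad J(y)=\frac1{y^2}+\frac\lambda y+sy-y^2 .$$

Next put
$$U(x)=xa-t(1+x^2)Q(x,0)+tQ(0,0),\qquad W(y)=\frac1y+tQ(0,y).$$
Since $xE/y=xy-xa+1/y$, equation (3) says that $U-W=KQ-xE/y$. Thus $U(x)\equiv W(y)$.

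Up to normalisation, these are the two pairs of invariants found in [BH1].

### Step 2. A cubic equation

As series in $y$, both $JW$ and $W^3$ begin with $y^{-3}$, while $W^2$ and $W$ begin with $y^{-2}$ and $y^{-1}$. So there are $\alpha,\beta\in\mathbb C((t))$ such that
$$JW-W^3-\alpha W^2-\beta W\in R .$$
The coefficient of $y^{-2}$ gives
$$\alpha=\lambda-2tQ(0,0). \tag{4}$$

By Step 1, this element of $R$ is congruent to $IU-U^3-\alpha U^2-\beta U$. The latter also lies in $R$, because $U\in xR$ and $I\in x^{-1}R$. By the Lemma, both are equal to some $\gamma\in\mathbb C((t))$. In other words,
$$P(W,J)=P(U,I)=0,\qquad\text{where}\quad P(w,c)=w^3+\alpha w^2+(\beta-c)w+\gamma . \tag{5}$$

It remains to show that $\alpha,\beta,\gamma$ are algebraic over $\mathbb C(t)$.

### Step 3. The roots of the discriminant

Looking for double roots is the idea of the classical quadratic method; see [BJ], and [B1] for its use on Gessel's walks. Here we regard the discriminant as a polynomial in $c$ rather than in $y$. It then has only three roots, and we can find them all.

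We have
$$t\,y^3J'(y)=y^3-t(2+\lambda y+2y^4). \tag{6}$$
Put $y=t^{1/3}z$ and apply Hensel's lemma. This gives three roots $y_1,y_2,y_3\in\mathbb C[[t^{1/3}]]$ of (6), with
$$y_j\sim\omega^j(2t)^{1/3},\qquad\omega=e^{2\pi i/3}.$$
Here $\sim$ means that the leading terms in $t$ agree.

The values $c_j=J(y_j)$ are algebraic over $\mathbb C(t)$. They are distinct, because $sy_j\sim2y_j^{-2}$ and so $c_j\sim3y_j^{-2}$. Put
$$f(c)=(c-c_1)(c-c_2)(c-c_3).$$

Differentiating $P(W,J)=0$ with respect to $y$ gives
$$\frac{\partial P}{\partial w}(W,J)\,W'=W\,J' .$$
We may substitute $y=y_j$, since $y_j$ has positive valuation. The right side vanishes, while $W'(y_j)\sim-y_j^{-2}$ is nonzero. So $W(y_j)$ is a multiple root of $P(w,c_j)$. Thus the discriminant of $P$ with respect to $w$ vanishes at $c=c_1,c_2,c_3$.

### Step 4. Conclusion

Put $\delta=\beta-\alpha^2/3$ and $\kappa=3\gamma-\alpha^3/9$. Then
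$$P\bigl(u-\tfrac\alpha3,\ \delta+d\bigr)=u^3-du+\tfrac13(\alpha d+\kappa).$$
Its discriminant in $u$ is $4d^3-3(\alpha d+\kappa)^2$. This is a cubic in $d$, and Step 3 gives its three roots $c_j-\delta$. Therefore
$$f(\delta+d)=d^3-\tfrac34(\alpha d+\kappa)^2 . \tag{7}$$
Comparing coefficients, we get
$$f(\delta)=-\tfrac34\kappa^2,\qquad f'(\delta)=-\tfrac32\alpha\kappa,\qquad f''(\delta)=-\tfrac32\alpha^2 . \tag{8}$$
Hence $\delta$ is a root of
$$\psi=2ff''-(f')^2=3c^4+\cdots .$$

The coefficients of $f$ are algebraic over $\mathbb C(t)$, so $\delta$ is algebraic. By (8), so are $\alpha$ and $\kappa$, and hence $\beta$ and $\gamma$. By (4) and (5), the series $Q(0,0)$, $W$ and $U$ are algebraic, and hence so are $Q(0,y)$ and $Q(x,0)$. By (3), $Q(x,y)$ is algebraic. This proves (d). ∎

## 5. The degree of the excursion series

We prove (e). Nothing in this section is needed for algebraicity.

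### An explicit tower

The fourth root of (6) is $1/Z$, where $Z$ is the power series defined by
$$Z=t(2+\lambda Z^3+2Z^4).$$
The coefficients of $f$ are symmetric in the other three roots, so they lie in $\mathbb Q(\lambda,Z)$. By (4) and (8),
$$\psi(\delta)=0,\qquad \bigl(\lambda-2tQ(0,0)\bigr)^2=-\tfrac23f''(\delta).$$
Adjoining $Z$, $\delta$ and $Q(0,0)$ in turn to $\mathbb Q(\lambda,t)$ gives extensions of degrees at most $4$, $4$ and $2$. This proves the upper bound.

### Sharpness

It suffices to show that the degree over $\mathbb C(t)$ is $32$ when $\lambda=0$. Indeed, a relation of smaller degree for generic $\lambda$ can be written with coefficients in $\mathbb Q[\lambda,t]$ that are not all divisible by $\lambda$. It then specialises to a nontrivial relation at $\lambda=0$.

So let $\lambda=0$. Then $2t=Z/(1+Z^4)$, and $[\mathbb C(Z):\mathbb C(t)]=4$. There are no excursions of lengths $1,2,3$, and there are five of length $4$. Hence
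$$\alpha^2=4t^2(1+5t^4+\cdots)^2=Z^2-\tfrac{11}8Z^6+\cdots . \tag{9}$$

**(i) We have $\mathbb C(t,\alpha^2)=\mathbb C(Z,\delta)$.** Let $\sigma$ be a $\mathbb C(t)$-embedding of $\mathbb C(Z,\delta)$ into the field of Puiseux series, other than the inclusion. We show that $\sigma(\alpha^2)$ has negative valuation. By (9) it then differs from $\alpha^2$, which proves the claim.

Rescale by $c=c_1z$, normalise, and set $t=0$. Then $f$ becomes $z^3-1$ and $\psi$ becomes $3z(z^3-4)$. So exactly three roots of $\psi$ have valuation $-2/3$, and $f''$ has valuation $-2/3$ at each of them. Because of this valuation, these three roots are conjugate over $\mathbb C((t))$. The remaining root is $\delta\in\mathbb C((t))$. By (8), this settles the case $\sigma Z=Z$.

Otherwise $\sigma Z=1/y_j$ for some $j$. Then $\sigma f$ is obtained from $f$ by replacing the root $c_j$ with
$$c_0=J(1/Z)\sim(2t)^{-2}\sim(\sigma Z)^6 .$$
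Rescaling by $c=c_0z$ turns $\sigma f$ into $z^2(z-1)$ and $\sigma\psi$ into $z^3(3z-4)$. By (8),
$$\sigma(\alpha^2)\sim\tfrac43(\sigma Z)^6\qquad\text{or}\qquad\sigma(\alpha^2)\sim-4(\sigma Z)^6 . \tag{10}$$
In both cases the valuation is negative.

**(ii) The quartic $\psi$ is irreducible over $\mathbb C(Z)$.** Its three roots other than $\delta$ are conjugate. So if $\psi$ were reducible, then $\delta$ and $\alpha^2$ would lie in $\mathbb C(Z)$.

By (6), the elements $y_j^{\pm1}$ are integral over $\mathbb C[s]\subset\mathbb C[Z,1/Z]$. Hence so are the $c_j$, then $\delta$, then $\alpha^2$. Thus $\alpha^2$ would be a Laurent polynomial in $Z$. By (10), its highest term would be $\frac43Z^6$ or $-4Z^6$. This contradicts (9).

**(iii) We have $\alpha\notin\mathbb C(Z,\delta)$.** Consider the elliptic curve $\eta^2=f(c)$ over $\mathbb C(Z)$. By (7), the line
$$\eta=\tfrac{\sqrt{-3}}2\bigl(\alpha(c-\delta)+\kappa\bigr)$$
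meets it three times at one point, of abscissa $\delta$. That point has order $3$, and the line is its tangent.

We use the following consequence of the Weil pairing [S, III.8]. For an elliptic curve over a field of characteristic zero that contains the cube roots of unity, the Galois group of the $3$-torsion field is a subgroup of $\mathrm{SL}_2(\mathbb F_3)$.

By (ii), this group has even order. It therefore contains $-1$, the only involution of $\mathrm{SL}_2(\mathbb F_3)$. This automorphism fixes $Z$ and $\delta$, and negates the slope of the tangent. Since $\alpha\ne0$, the claim follows.

By (i)–(iii), $\alpha=-2tQ(0,0)$ has degree $4\cdot4\cdot2=32$ over $\mathbb C(t)$. This proves (e). ∎
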